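\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{theorem}
\usepackage{natbib}

\theorembodyfont{\rmfamily}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\df}[1]{\textit{#1}}
\def\Re{\mathbb R}
\def\U{\mathcal{U}}
\def\Ubar{\overline{\mathcal{U}}}
\def\bp{\mathbf{p}}
\newcommand{\wtd}[1]{\widetilde{#1}}

\begin{document}

\title{Implementation of Belief Aggregation Rules:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chambers, Echenique and Hayashi characterize Nash-implementable belief aggregation by Recursive Invariance, a condition that does not involve risk attitudes. We give a short proof, based on the cost of delivering a utility act.

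Their argument treats the set of feasible utility acts as convex, as it is under free disposal. In that case we prove the characterization for all beliefs and any number of states, and No Veto Power is not needed. Without disposal, the statement as printed is false. We prove it for full-support beliefs on three or more states, and show that neither restriction can be dropped. We also shorten the proof of their result on parimutuel equilibrium.
\end{abstract}

\section{Introduction}
A society pools its members' beliefs and then buys the portfolio that is optimal for the pooled belief. The members share a utility index but disagree about probabilities, so they have a reason to misreport. Which aggregation rules can be implemented in Nash equilibrium?

\citet{CEH}, henceforth CEH, answer with Recursive Invariance: the aggregate belief should stay put when individual beliefs move straight towards it. Their main result has three parts. Implementable rules are Maskin monotonic (their Proposition 5). Monotonicity is equivalent to Recursive Invariance (Lemma 1). With three or more individuals and No Veto Power, either condition suffices for implementation (Proposition 6 and Corollary 1).

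\bigskip

The result turns on one question. Society is about to adopt $q$, and an individual who is said to believe $p$ really believes $p'$. Can she prove it, by naming an alternative that is worse under $p$ and better under $p'$? We call such an alternative a \df{test}.

\begin{example}\label{ex:intro}
There are two states, the index is $\sqrt z$, and portfolios satisfy $x_1+x_2=1$. Let
\[q=(1/4,3/4),\qquad p=(2/3,1/3),\qquad p'=(4/5,1/5).\]
Under $q$, society buys $(0.1,0.9)$. Its expected utility is about $0.53$ under $p$ and $0.44$ under $p'$. Both beliefs strictly prefer $(1,0)$, and expected utility is concave in $x_1$. So under either belief the strictly better portfolios are exactly those with $x_1>0.1$, and there is no test on the budget line.

A test appears once wealth may be wasted. The portfolio $(0.36,0)$ yields $0.40$ under $p$ and $0.48$ under $p'$.
\end{example}

Our proof follows the example. If $p'$ is not between $p$ and $q$, one derivative of a cost function produces a wasteful test. If waste is forbidden and there are at least three states, we use up the surplus on a gamble that $p$ and $p'$ both consider fair. Wasteful acts also form an open set, on which nobody has a favorite. This lets us replace the three rules and four equilibrium cases of CEH with a game form that needs no integer game and no case distinction. When waste is forbidden, two cases suffice.

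\bigskip

We cannot prove the result exactly as printed, because one implication is false. Claim 1 in the proof of CEH's Lemma 1 takes the set $\U$ of feasible utility acts to be convex and smooth, and infers that a short step inward from an optimal act stays in $\U$. As defined, however, $\U$ is a curved surface. The step is valid for its free-disposal hull. We therefore treat both outcome sets.
\begin{itemize}
\item With free disposal, we prove all three parts, for all beliefs and any number of states. Sufficiency holds without No Veto Power.
\item With the printed outcome set, we prove CEH's Propositions 5 and 6, and that Monotonicity implies Recursive Invariance, without restriction. We prove the converse implication for three or more states and full-support aggregate beliefs. If either restriction is dropped, their Lemma 1 and Corollary 1 both fail (Examples~\ref{ex:two} and~\ref{ex:boundary}).
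\end{itemize}

\subsection*{Related Literature}
The model and the statements are from CEH, and so is the idea of separating $p'$ from $p$ and $q$ and stepping in the separating direction. Recursive Invariance goes back to work on Euclidean preferences by \citet{BC}. Working with the cost of utility levels is familiar from \citet{GH}.

The necessity of Monotonicity, and its sufficiency under No Veto Power, are due to \citet{Maskin}. Our necessity argument is the usual one. The game form in Proposition~\ref{prop:balanced} compresses the canonical one of \citet{Repullo}, with a modulo game as in \citet{Saijo}. It is known that extra outcomes off equilibrium can replace No Veto Power: see \citet{Bochet} and \citet{BO} for lotteries, and \citet{CKSX} for lotteries with transfers. Proposition~\ref{prop:disposal} applies that idea with a loss borne by everyone.

Parimutuel equilibrium is due to \citet{EG}. The reporting game of Section~\ref{sec:pool} is also studied, as a donation game with Cobb--Douglas utilities, by \citet{BGSS}.

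\section{Beliefs, Portfolios and the Cost of a Utility Act}\label{sec:model}
There is a finite state space $S$ and a set $I=\{1,\dots,n\}$ of individuals. Beliefs lie in a convex set $D\subseteq\Delta(S)$; in CEH, $D=\Delta(S)$. A \df{rule} is a map $f:D^I\to D$. We write $[p,q]$ for the segment joining two beliefs.

The common index $u:\Re_+\to\Re$ is continuous. On $\Re_{++}$ it satisfies $u'>0$ and $u''<0$, and $u'(z)\to\infty$ as $z\to0$. We put $1/u'(0)=0$. Given prices $\pi\in\Re^S_{++}$ and wealth $w>0$, the feasible portfolios and \df{utility acts} are
\[X=\{x\in\Re^S_+:\pi\cdot x=w\},\qquad \U=\{(u(x_s))_{s\in S}:x\in X\}.\]
The \df{free-disposal hull} of $\U$ is $\Ubar=\U-\Re^S_+$. A belief $p$ values an act $a\in\Re^S$ at $p\cdot a$.

Each $q\in\Delta(S)$ has a unique optimal portfolio among those costing at most $w$. It lies in $X$, pays nothing in states of probability zero, and equalizes $q_su'(x_s)/\pi_s$ across the other states. Denote its utility act by $u(q)$. Thus $x\in X$ is optimal for $q$ exactly when $q$ is proportional to $(\pi_s/u'(x_s))_{s\in S}$. In particular $q\mapsto u(q)$ is a bijection from $\Delta(S)$ to $\U$, so choosing an aggregate belief is the same as choosing an act in $\U$.

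For $t<\sup u$, let $h(t)$ be the least $z\ge0$ with $u(z)\ge t$. This function is zero up to $u(0)$ and equals $u^{-1}$ afterwards. It is continuously differentiable, also at $u(0)$, with $h'(t)=1/u'(h(t))$. The \df{cost} of an act $a\in(-\infty,\sup u)^S$ is $C(a)=\sum_s\pi_sh(a_s)$. The optimality condition above now reads
\begin{equation}\label{eq:grad}
C(u(q))=w,\qquad \nabla C(u(q))\text{ is a positive multiple of }q .
\end{equation}
The \df{wasteful} acts $W=\{a:C(a)<w\}$ form an open subset of $\Re^S$, contained in $\Ubar$.

\section{The Linear Opinion Pool and Parimutuel Betting}\label{sec:pool}
This section proves CEH's other headline result, their Proposition 3. It is not used later. Each individual reports $\rho_i\in\Delta(S)$, the \df{pool} is $\rho=\frac1n\sum_j\rho_j$, and $i$ receives $\sum_sp_{is}\ln\rho_s$, with $0\ln0=0$. Beliefs need not have full support.

An \df{allocation} $\mathbf x$ consists of bundles $x_i\in\Re^S_+$ that sum to $(1,\dots,1)$. With prices $\rho\in\Delta(S)$, it is a \df{parimutuel equilibrium} if $p_i\cdot x_i\ge p_i\cdot y$ for all $i$ and all $y\in\Re^S_+$ with $\rho\cdot y\le1/n$. No equilibrium bundle can cost less than $1/n$, so each costs exactly $1/n$. The share of $i$'s spending that goes to state $s$ is therefore $n\rho_sx_{is}$.

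\begin{proposition}
Reports $(\rho_i)_{i\in I}$ form a Nash equilibrium if and only if some parimutuel equilibrium $(\rho,\mathbf x)$ satisfies
\begin{equation}\label{eq:shares}
\rho_{is}=n\rho_sx_{is}\qquad\text{for all }i\text{ and }s.
\end{equation}
The price vector $\rho$ is then the pool.
\end{proposition}

\begin{proof}
Summing \eqref{eq:shares} over $i$ forces $\rho$ to be the pool, and with this $\rho$ some allocation solves \eqref{eq:shares}. Fix any such allocation. If $\rho_s=0<p_{is}$ for some $i$ and $s$, we have neither kind of equilibrium: $i$ can escape the payoff $-\infty$ by telling the truth, and she values a free good. Otherwise the states with $\rho_s=0$ are worthless to everyone and can be deleted.

Now $y\mapsto(n\rho_sy_s)_s$ maps the bundles costing $1/n$ onto the reports. By switching from $x_i$ to $y$, individual $i$ gains
\[\sum_sp_{is}\ln(1+y_s-x_{is})\ \text{ in the game},\qquad \sum_sp_{is}(y_s-x_{is})\ \text{ in the market}.\]
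The first gain is at most the second, and they have the same value and gradient at $y=x_i$. Since the set of bundles is convex, one gain can be made positive exactly when the other can.
\end{proof}

\section{Nash Implementation and Recursive Invariance}\label{sec:impl}
Fix an outcome set $Z$, either $\U$ or $\Ubar$. A \df{game form} gives each individual a set of messages and assigns an act in $Z$ to each message profile. The rule $f$ is \df{implementable} if, for some game form and every $\bp\in D^I$, the set of pure Nash equilibrium outcomes at $\bp$ is $\{u(f(\bp))\}$. For $Z=\U$ this is the definition in CEH. Even for $Z=\Ubar$, nothing is discarded in equilibrium.

Let $L(q,p)=\{a\in Z:p\cdot a\le p\cdot u(q)\}$.
\begin{description}
\item \textbf{Monotonicity}: If $f(\bp)=q$ and $L(q,p_i)\subseteq L(q,p_i')$ for every $i$, then $f(\bp')=q$.
\item \textbf{Recursive Invariance}: If $f(\bp)=q$ and $p_i'\in[p_i,q]$ for every $i$, then $f(\bp')=q$.
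\end{description}

\begin{proposition}\label{prop:nec}
For either outcome set, implementability implies Monotonicity, and Monotonicity implies Recursive Invariance.
\end{proposition}

\begin{proof}
Let $q=f(\bp)$. From an equilibrium at $\bp$, individual $i$ can reach only acts in $L(q,p_i)$. If these sets grow when $\bp$ changes to $\bp'$, the equilibrium survives, so $f(\bp')=q$.

For the second claim, every $a\in Z$ satisfies $q\cdot a\le q\cdot u(q)$. Averaging this with $p_i\cdot a\le p_i\cdot u(q)$ gives $L(q,p_i)\subseteq L(q,p_i')$ for all $p_i'\in[p_i,q]$.
\end{proof}

The converses rest on the existence of tests.

\begin{lemma}\label{lem:test}
Let $p,p',q$ be beliefs with $p'\notin[p,q]$. Then some $a\in W$ satisfies
\begin{equation}\label{eq:test}
p\cdot a<p\cdot u(q)\qquad\text{and}\qquad p'\cdot a>p'\cdot u(q).
\end{equation}
If $|S|\ge3$ and $q$ has full support, then so does some $a\in\U$.
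\end{lemma}

\begin{proof}
Let $v$ strictly separate $p'$ from $[p,q]$. After adding a constant to all its coordinates, we have $p\cdot v<0$, $q\cdot v<0$ and $p'\cdot v>0$. For small $t>0$ the act $u(q)+tv$ costs less than $w$, by \eqref{eq:grad}, and it satisfies \eqref{eq:test}.

If $|S|\ge3$, take $d\ne0$ with $p\cdot d=p'\cdot d=0$, and choose its sign so that $q\cdot d\ge0$. If $q$ has full support and $t$ is small, every act between $u(q)+tv$ and $u(q)+td$ is the utility act of a strictly positive portfolio. The act $u(q)+td$ differs from the unique optimum $u(q)$ and is no worse under $q$, so it costs more than $w$. Hence some act strictly between the two costs exactly $w$. It lies in $\U$ and satisfies \eqref{eq:test}.
\end{proof}

\begin{proposition}\label{prop:equiv}
Recursive Invariance implies Monotonicity if $Z=\Ubar$. It also does so if $Z=\U$, $|S|\ge3$ and the values of $f$ have full support.
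\end{proposition}

\begin{proof}
By Lemma~\ref{lem:test}, $L(q,p_i)\subseteq L(q,p_i')$ forces $p_i'\in[p_i,q]$.
\end{proof}

We turn to sufficiency. In both game forms below, each message includes a profile in $D^I$. We write $\wtd\bp$ for the profile named most often, breaking ties by the lowest index of an individual who names it, and we put $q=f(\wtd\bp)$. When $n\ge3$, a single deviation from unanimity does not change $\wtd\bp$.

\begin{proposition}\label{prop:disposal}
Let $n\ge3$ and $Z=\Ubar$. Every rule satisfying Recursive Invariance is implementable.
\end{proposition}

\begin{proof}
Each individual names a profile and an act. The act of $i$ is \df{accepted} if it lies in the open set
\[A_i=\{a\in W:\wtd p_i\cdot a<\wtd p_i\cdot u(q)\}.\]
The outcome is the accepted act of lowest index, or $u(q)$ if there is none.

Let $\bp$ be the true profile. It is an equilibrium for all to name $\bp$ and $u(f(\bp))$, since any act that a deviator can get accepted is worse for her.

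In any equilibrium no act is accepted, or else the winner would add a small positive constant to hers. So the outcome is $u(q)$, and each $i$ could obtain any act in $A_i$ by changing only her act. None of these benefits her, so Lemma~\ref{lem:test} gives $p_i\in[\wtd p_i,q]$. Recursive Invariance yields $f(\bp)=q$.
\end{proof}

Without disposal we use one more axiom.
\begin{description}
\item \textbf{No Veto Power}: If at least $n-1$ individuals hold the same belief, then $f$ selects it.
\end{description}

\begin{proposition}\label{prop:balanced}
Let $n\ge3$ and $Z=\U$. Every rule satisfying Monotonicity and No Veto Power is implementable.
\end{proposition}

\begin{proof}
Each individual names a profile, an act in $\U$ and an integer. The \df{chair} is the individual $i$ congruent modulo $n$ to the sum of the integers. Her act is the outcome, with one exception: if everyone else names $u(q)$ and her act is outside $L(q,\wtd p_i)$, the outcome is $u(q)$.

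Let $\bp$ be the true profile. It is an equilibrium for all to name $\bp$ and $u(f(\bp))$, since a deviator $i$ gets an act in $L(q,p_i)$ whoever is chair.

Consider any equilibrium. Anyone can take the chair, with any act, without changing $\wtd\bp$. If all name $u(q)$, then $u(q)$ is the outcome and each $i$ can reach all of $L(q,\wtd p_i)$. So $L(q,\wtd p_i)\subseteq L(q,p_i)$, and Monotonicity gives $f(\bp)=q$. If some $j$ names another act, then each $i\ne j$ can reach her unique favorite $u(p_i)$, which must therefore be the outcome. These $n-1$ individuals share a belief, and by No Veto Power it is $f(\bp)$.
\end{proof}

Propositions~\ref{prop:nec}--\ref{prop:balanced} together give the characterization.

\begin{corollary}\label{cor:main}
Let $n\ge3$. Implementability, Monotonicity and Recursive Invariance are equivalent in each of the following settings:
\begin{enumerate}
\item $Z=\Ubar$, with any $S$ and any $D$, including $D=\Delta(S)$.
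\item $Z=\U$, $|S|\ge3$, the beliefs in $D$ have full support, and $f$ satisfies No Veto Power.
\end{enumerate}
\end{corollary}

\subsubsection*{Counterexamples without Disposal}
It remains to show that the restrictions on $S$ and $D$ in the second setting cannot be dropped. Let $Z=\U$, and let $f(\bp)$ be the \df{geometric median}, the minimizer of $r\mapsto\sum_i\|p_i-r\|$. Break ties in favor of the point farthest from the uniform belief, and then lexicographically.

CEH use this rule, for odd $n$, as an example satisfying Recursive Invariance and No Veto Power. It satisfies both for every $n\ge3$. Moving $p_i$ a distance $\delta$ towards $f(\bp)$ lowers the objective by $\delta$ at $f(\bp)$ and by at most $\delta$ elsewhere, so $f(\bp)$ remains a minimizer and no new one appears. By the triangle inequality, a belief held by a strict majority is the unique minimizer.

In both examples $f$ violates Monotonicity, so it is not implementable.

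\begin{example}[Two states, full-support beliefs]\label{ex:two}
Take $n=4$ and the data of Example~\ref{ex:intro}, where we found $L(q,p)=L(q,p')$. The minimizers form the interval between the two middle beliefs. Hence $f(q,q,p,p)=q$, whereas $f(q,q,p',p')=p'$.
\end{example}

\begin{example}[Three or more states, all beliefs]\label{ex:boundary}
Take $n=15$, $D=\Delta(S)$, and any $u$, $\pi$ and $w$. Giving probability zero to any further states, let
\[q=(1,0,0),\quad p^+=(0,0.99,0.01),\quad p^-=(0,0.01,0.99),\quad p'=(0,0.5,0.5).\]
The sets $L(q,p^+)$, $L(q,p^-)$ and $L(q,p')$ coincide: each consists of the acts whose portfolios pay nothing in states 2 and 3.

Let seven individuals believe $q$, four $p^+$ and four $p^-$. The unit vectors from $q$ towards the last eight beliefs have a sum $b$ with $\|b\|^2=96/1.9802<49$. Moving from $q$ to $r\ne q$ raises the objective by at least
\[7\|r-q\|-b\cdot(r-q)>0,\]
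so the rule selects $q$. If those eight individuals believe $p'$ instead, they are a majority and the rule selects $p'$. No tie-breaking is involved.
\end{example}

\section{Concluding Remarks}
Free disposal of utility permits penalties that take utility below $u(0)$. These are needed only at aggregate beliefs that rule out some state. If the values of $f$ have full support, the wasteful tests of Lemma~\ref{lem:test} come from strictly positive portfolios. Restricting $W$ to the open set of such acts leaves the proof of Proposition~\ref{prop:disposal} unchanged. The planner then only has to be able to leave wealth unspent, even with two states.

The open sets in that proof remove unwanted equilibria by denying someone a best response. The game form is thus subject to the objection that \citet{Jackson} raised against integer games. We have not addressed which rules can be implemented without devices of this kind.

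\end{document}
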